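\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title[Anomalous Dissipation through Vacuum]{Anomalous Dissipation through Vacuum for the Compressible Navier-Stokes Equations with Degenerate Viscosity}
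\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the energy equality fails for weak solutions of the isentropic Navier-Stokes equations on $\T^3$ with viscosity proportional to $\rho^\alpha$, for every $\alpha>0$ and every adiabatic exponent $\gamma>1$. The failure occurs inside the regularity class of the global existence theory: the energy, the viscous dissipation, the Bresch-Desjardins entropy and the Mellet-Vasseur functional are all bounded in time, and the density is bounded and almost everywhere positive. Such a solution can branch off from any smooth solution with positive density, including the state of rest, with an arbitrarily prescribed excess of energy. We also obtain uncountably many solutions with common initial data that satisfy the energy and entropy inequalities and lose energy strictly faster than viscosity accounts for. Vacuum is indispensable, since solutions of the same regularity whose density is bounded below obey the energy equality. The proof is a convex integration scheme whose building blocks are thin rods of fluid vibrating in almost empty channels.

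\medskip
\noindent\textsc{MSC (2020): 35Q30 (primary); 35D30, 35A02, 76N10.}

\noindent\textsc{Keywords: Compressible Navier-Stokes equations, Degenerate viscosity, Vacuum, Energy equality, Convex integration.}
\end{abstract}

\maketitle

\section{Introduction}

A smooth flow loses energy at exactly the rate dictated by its viscosity. For a weak solution this balance is in doubt, because the velocity need not be an admissible test function. For inviscid fluids this is the subject of Onsager's conjecture; see \cite{CET,Is} for the incompressible and \cite{FGSW,MQ} for the compressible Euler equations. For the incompressible Navier-Stokes equations the energy equality holds if $u\in L^4_{t,x}$ \cite{Li}, while Buckmaster and Vicol \cite{BV} have constructed weak solutions with prescribed energy. Their construction gives no bound on the viscous dissipation, so it does not reach the class in which solutions are known to exist.

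In this article we reach that class for a compressible fluid whose viscosity vanishes with the density. On $(0,T)\times\T^3$, where $\T^3=\R^3/\mathbb Z^3$, consider
\begin{equation}\label{NS}
\begin{aligned}
\partial_t(\rho u)+\diverg(\rho u\otimes u)+\nabla\rho^\gamma&=\diverg\big(\rho^\alpha\,\Sb(\nabla u)\big),\\
\partial_t\rho+\diverg(\rho u)&=0.
\end{aligned}
\end{equation}
Here $\gamma>1$, $\alpha>0$, $\D u$ is the symmetric gradient, and $\Sb(\nabla u)=\mu_1\D u+\mu_2\diverg u\,\I$ with $\mu_1\ge0$ and $\mu_1+3\mu_2\ge0$. The energy and the dissipation are
\[
E=\int_{\T^3}\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\,dx,\qquad
D=\int_{\T^3}\rho^\alpha\,\Sb(\nabla u):\nabla u\,dx,
\]
and smooth solutions satisfy the energy equality $E'+D=0$.

In the model case $\alpha=1$, $\Sb=2\D$, the a priori estimates are considerably stronger than those known for constant viscosity. The energy, the entropy of Bresch and Desjardins \cite{BD} and the inequality of Mellet and Vasseur \cite{MV} give
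\begin{equation}\label{class}
\sqrt\rho\,u,\ \nabla\sqrt\rho\in L^\infty_tL^2_x,\qquad
\sqrt\rho\,\nabla u,\ \nabla\rho^{\gamma/2}\in L^2_{t,x},\qquad
\rho|u|^2\log(1+|u|^2)\in L^\infty_tL^1_x .
\end{equation}
Global weak solutions in this class were obtained by Vasseur and Yu \cite{VY}. See also Li and Xin \cite{LX}, Lacroix-Violet and Vasseur \cite{LV} and, for nonlinear viscosity laws, Bresch, Vasseur and Yu \cite{BVY}.

The study of the energy equality for compressible viscous flow, with constant or degenerate viscosity, was begun by Yu \cite{Yu} and continued in \cite{ADSW,NNT,CLWX,YWW,CZZZ}, among others. All these works assume some control of the velocity that is not weighted by the density and that the a priori estimates do not supply. It is natural to ask whether such assumptions are an artefact of the proofs, or whether vacuum can really destroy the energy balance.

We show that it can. In Section~\ref{sec:main} we construct weak solutions of \eqref{NS} with a prescribed energy profile (Theorem~\ref{main}). They have bounded density and satisfy all of \eqref{class} with room to spare. In particular, their dissipation is a continuous function of time. The result holds for every $\alpha>0$, so an arbitrarily weak degeneracy suffices. It follows that a gas at rest can start to move by itself (Corollary~\ref{cor:rest}), and that near every smooth solution there are solutions which obey the energy and entropy inequalities, dissipate anomalously at every instant, and are not determined by their initial data (Corollary~\ref{cor:adm}). To our knowledge, no solution of \eqref{NS} in the class \eqref{class} was previously known to violate the energy equality. Non-uniqueness from the state of rest for classical viscosity is the subject of the recent preprint \cite{Rest}.

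The mechanism is described in Section~\ref{sec:block}. The fluid opens an almost empty channel of length $L$ and radius $r\ll L$. Three thin rods of fluid vibrate lengthwise inside it at a speed of order $1/r$, and then the channel closes. The rods move almost rigidly, and the shear is confined to the gap around them, where there is almost no viscosity. They therefore carry a momentum flux of order one at almost no viscous cost. The cost in $\int|\nabla\sqrt\rho|^2$ is of order $L$ however small $r$ is, and this is where three dimensions are needed.

In Section~\ref{sec:step} we assemble these blocks. At most two channels are open at any time, and the inertia of the surrounding fluid averages their action. Since the pressure is determined by the density, it cannot absorb any part of the error, and only positive semidefinite stresses are available. We therefore measure the error by duality with one-sided Lipschitz fields.

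The general strategy is the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS1,DLS2}. Flows in thin pipes were introduced in \cite{DS}, and concentrated ones in \cite{MS}. Averaging in time with the help of a temporal corrector goes back to \cite{BV,CL}, and its use with one localized block at a time to \cite{BCK}. The duality between positive stresses and monotone maps appears in \cite{CW}.

\subsection{The result of Akramov et al.}
Our point of departure is the following criterion, which is the degenerate case of \cite[Corollary~3.3]{ADSW}. It is not used in the proofs.

\begin{theorem}\label{ADSW}
Let $\alpha=1$, and let $\rho\ge0$, $u$ solve \eqref{NS} in the sense of distributions. Suppose that $\rho$ is bounded, that $u\in L^2(0,T;H^1)$, and that $u\in B_3^{\sigma_1,\infty}$ and $\rho,\rho u\in B_3^{\sigma_2,\infty}$ in space and time, where $\sigma_1,\sigma_2\in[0,1]$ and $\sigma_2>\max\{1-2\sigma_1,\frac{1-\sigma_1}2\}$. Then the energy equality holds in the sense of distributions.
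\end{theorem}

Vacuum is permitted here, but $\nabla u$ is assumed to be square integrable across it, whereas the equations control only $\sqrt\rho\,\nabla u$. Our aim is to show that a bound on $\rho^a\nabla u$ does not give the energy equality for any $a>0$, even when it is uniform in time and is accompanied by all the other bounds in \eqref{class}.

\section{Preliminaries}

\subsection{Weak solutions}
Integrals without a domain are taken over $\T^3$, and $\|\cdot\|_p$ is the norm of $L^p(\T^3)$. We write $f^\eps=\eta^\eps*f$ for mollification with a standard nonnegative kernel supported in the ball of radius $\eps$. Unless stated otherwise, we mollify in space only. We only need to consider bounded densities.

\begin{definition}\label{def}
A pair $(\rho,u)$ is a weak solution of \eqref{NS} if $0\le\rho\in L^\infty_{t,x}$, $\sqrt\rho\in L^\infty_tH^1_x$, $\sqrt\rho\,u\in L^\infty_tL^2_x$, and there is a measurable matrix field, denoted by $\nabla u$, such that $\sqrt\rho\,\nabla u$ and $\rho^{\alpha/2}\nabla u$ belong to $L^2_{t,x}$, and such that \eqref{NS} and the identity
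\begin{equation}\label{grad}
\nabla(\rho^su)=\rho^s\nabla u+u\otimes\nabla\rho^s
\end{equation}
with $s=1$ hold in the sense of distributions.
\end{definition}

This is the meaning given to the viscous term in \cite{MV,VY,LV}. For $\alpha>\frac12$ one may also require \eqref{grad} with $s=\alpha$, and our solutions can be chosen to satisfy this as well. The next lemma is elementary, and more general statements can be found in \cite{Yu,NNT}. It will show that vacuum is essential for our examples.

\begin{lemma}\label{rigid}
If a weak solution satisfies $u\in C(J;H^1)$ on an interval $J$, then $E'+D=0$ on $J$. This is also true for $\alpha=0$.
\end{lemma}

\begin{proof}
With subscripts denoting evaluation at two times $s<t$, we have
\[
\rho_t|u_t|^2-\rho_s|u_s|^2=(\rho_tu_t-\rho_su_s)\cdot(u_t+u_s)-(\rho_t-\rho_s)\,u_t\cdot u_s .
\]
Since $\partial_t\rho\in L^\infty_tL^{3/2}_x$, the momentum flux is continuous in time with values in $L^2$, and the mass flux with values in $L^3$. We may thus test the two equations on $(s,t)$ with $u_t+u_s\in H^1$ and $u_t\cdot u_s\in W^{1,3/2}$. Dividing by $t-s$ and letting $s\to t$ gives $\frac d{dt}\int\frac12\rho|u|^2=\int\rho^\gamma\diverg u-D$. The chain rule in the continuity equation gives $\frac d{dt}\int\rho^\gamma=-(\gamma-1)\int\rho^\gamma\diverg u$.
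\end{proof}

\subsection{Flows and their residual force}
A \emph{flow} is a smooth pair $U=(\rho,u)$ on $[0,T]\times\T^3$, with $\rho>0$, which solves the continuity equation and has constant total momentum. Its residual force
\[
F[U]=\partial_t(\rho u)+\diverg(\rho u\otimes u)+\nabla\rho^\gamma-\diverg\big(\rho^\alpha\Sb(\nabla u)\big)
\]
has zero mean at each time. Throughout the paper we fix a number
\[
0<a\le\tfrac12\min\{1,\alpha\},
\]
which may be as small as we like. We put $\|U\|=\|\rho\|_{C^3_{t,x}}+\|u\|_{C^3_{t,x}}+\sup(1/\rho)$ and
\begin{multline*}
\dev(U',U)=\sup_t\Big(\|(\rho')^a-\rho^a\|_{H^1}+\|(\rho')^a\nabla u'-\rho^a\nabla u\|_2\\
+\|\log\rho'-\log\rho\|_1+\|(\rho'-\rho)_+\|_\infty\Big).
\end{multline*}
This deviation satisfies the triangle inequality. Forces will be measured by
\[
\Nc(F)=\sup_{\psi\in\Kc}\int F\cdot\psi,\qquad
\Kc=\{\psi\in C^\infty(\T^3;\R^3):\ \D\psi\le\I,\ |\psi|\le9\}.
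\]
The functional $\Nc$ is nonnegative and subadditive, and $\Nc(F)\le9\|F\|_1$. The family $\Kc$ is not equicontinuous, but its tangential components are equicontinuous in the mean along every line.

\begin{lemma}\label{line}
Let $\psi\in C^\infty(\T^3;\R^3)$ satisfy $\D\psi\le\I$. Then $|\psi(x)-\psi(y)|\le9$ for all $x,y$. Moreover, if $|k|=1$, $0<\delta\le1$, and $z:[-1,1]\to\R^3$ is a curve with $|z(s)-x-sk|\le\delta$, then
\[
\int_{-1}^1\big|k\cdot\big(\psi(z(s))-\psi(x+sk)\big)\big|\,ds\le70\sqrt\delta .
\]
\end{lemma}

\begin{proof}
Regard $\psi$ as a periodic field on $\R^3$. Integration along segments gives
\begin{equation}\label{onesided}
(\psi(y)-\psi(x))\cdot(y-x)\le|y-x|^2 .
\end{equation}
Let $k$ be the direction of $\psi(y)-\psi(x)$. After shifting $y$ by an integer vector we have $|y-x-2k|\le1$. Then $k\cdot(y-x)\ge1$ and $|y-x|\le3$, which proves the first claim.

For the second claim put $\sigma=\sqrt\delta$ and $\phi(s)=k\cdot\psi(x+sk)$. Applying \eqref{onesided} to the points $z(s)$ and $x+(s\pm\sigma)k$, and using the first claim, we obtain
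\[
\phi(s+\sigma)-13\sigma\le k\cdot\psi(z(s))\le\phi(s-\sigma)+13\sigma .
\]
The same bounds hold for $\phi(s)$. The integrand is therefore at most $\phi(s-\sigma)-\phi(s+\sigma)+26\sigma$, whose integral is at most $18\sigma+52\sigma$.
\end{proof}

Let $Y=\T^3\times S^2$. The next lemma identifies $\Nc(F)$ with the least mass of a positive stress that balances $F$; compare \cite{CW}.

\begin{lemma}\label{dual}
Let $F\in C(\T^3;\R^3)$ have zero mean, and let $h\ge\Nc(F)$. Then there is a nonnegative measure $\nu$ on $Y$ of mass $h$ such that
\[
\int F\cdot\psi=\int_Yk\cdot\nabla\psi(x)k\,d\nu(x,k)\qquad\text{for all smooth }\psi .
\]
\end{lemma}

\begin{proof}
Write $\hat\psi(x,k)=k\cdot\nabla\psi(x)k$. This function has zero mean in $x$, so $\max\hat\psi\ge0$. For $c>\max\hat\psi$ the field $(\psi-\psi(0))/c$ belongs to $\Kc$ by Lemma~\ref{line}. Hence $\int F\cdot\psi\le h\max\hat\psi$. It follows that $\hat\psi\mapsto\int F\cdot\psi$ is a well-defined linear functional on a subspace of $C(Y)$, dominated by the sublinear functional $\varphi\mapsto h\max\varphi$. Any dominated extension given by the Hahn-Banach theorem is positive and maps $1$ to $h$.
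\end{proof}

\section{Weak solutions with prescribed energy}\label{sec:main}

In our main result the most important case is $\bar R=0$. Then $\bar U$ is any smooth solution of \eqref{NS} with positive density, and the profile $e\ge0$ is arbitrary.

\begin{theorem}\label{main}
There is $\beta=\beta(\alpha,\gamma,a)>0$ with the following property. Let $\bar U=(\bar\rho,\bar u)$ be a flow with $F[\bar U]=-\diverg\bar R$, where $\bar R$ is smooth, symmetric and positive semidefinite. Let $e\in C^1_c((0,T))$ be nonnegative, and assume that $\int\tr\bar R(t)<2e(t)$ on the closure of $\{t:\bar R(t)\not\equiv0\}$. Then for every $\eps_0>0$ there is a weak solution $U=(\rho,u)$ of \eqref{NS} such that
\begin{enumerate}
\item $\rho$ is bounded, \eqref{grad} holds for all $s\ge\frac12+a$, and
\begin{gather*}
\rho^a\in C([0,T];H^{1+\beta}),\qquad \sqrt\rho\,u,\ \rho^a\nabla u\in C([0,T];H^\beta),\\
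\rho|u|^{2+\beta},\ \rho^{-\beta}\in L^\infty(0,T;L^1);
\end{gather*}
\item $E[U](t)=E[\bar U](t)+e(t)$ for every $t\in[0,T]$;
\item $U(t)=\bar U(t)$ whenever $e(t)=0$;
\item $\dev(U,\bar U)\le\eps_0$, and $\|(\sqrt\rho\,u-\sqrt{\bar\rho}\,\bar u)(t)\|_2\le\sqrt{2e(t)}+\eps_0$ for every $t$.
\end{enumerate}
Suppose further that $\bar R=0$ and that $e$ ranges over a family which is bounded in $C^1$ and supported in a fixed compact subset of $(0,T)$. Then the solutions can be chosen so that two of them coincide on $[0,t-\eps_0]$ whenever their profiles coincide on $[0,t]$.
\end{theorem}

Since $\rho$ is bounded and $a\le\frac12$, property (1) implies all the bounds in \eqref{class}. The theorem is obtained by iterating the following proposition, which is proved in Sections~\ref{sec:block} and~\ref{sec:step}.

\begin{proposition}\label{step}
There is $K=K(\alpha,\gamma,a)$ such that the following holds for each flow $\bar U$ and all sufficiently large integers $\Lambda$. Let $U$ be a flow and $h$ a function of time with
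\[
\|U\|\le\Lambda,\qquad\|h\|_{W^{1,\infty}}\le\Lambda,\qquad\Nc(F[U](t))\le h(t)\quad\text{for all }t .
\]
Assume that $U=\bar U$ and $h=0$ at all times outside a compact set $S\subset[2/\Lambda,T-2/\Lambda]$. Then there is a flow $U'$ with $\|U'\|\le\Lambda^K$, equal to $\bar U$ at all times at distance at least $1/\Lambda$ from $S$, such that at every time
\begin{gather}
\Nc(F[U'])\le\Lambda^{-1},\qquad\big|E[U']-E[U]-\tfrac12h\big|\le\Lambda^{-1},\label{s1}\\
\dev(U',U)\le\Lambda^{-1},\qquad\|\sqrt{\rho'}\,u'-\sqrt\rho\,u\|_2\le\sqrt h+\Lambda^{-1}.\label{s2}
\end{gather}
For fixed $\Lambda$ and $\bar U$, the value $U'(t)$ depends only on the restriction of $(U,h)$ to the interval $[t-1/\Lambda,t+1/\Lambda]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose an integer $K_1\ge2$, depending only on $\alpha,\gamma,a$, with the following property. If $\Lambda$ is large and $\|U\|\le\Lambda^K$, then $\|U\|$, $\|E[U]\|_{C^1}$ and the $C^1$ norms of $\rho^a$, $\nabla\rho^a$, $\rho^a\nabla u$ and $\sqrt\rho\,u$ are at most $\Lambda^{K_1-1}$. Let $\Lambda_0$ be a large integer, and set
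\[
\Lambda_{q+1}=\Lambda_q^{K_1},\qquad\delta_q=\Lambda_q^{-1/2},\qquad U_0=\bar U .
\]
We obtain $U_{q+1}$ by applying Proposition~\ref{step} to $U_q$ with
\[
\Lambda=\Lambda_q,\qquad h=h_q:=2\big(E[\bar U]+(e-\delta_q)_+-E[U_q]\big),\qquad S=\{e\ge\delta_q\}.
\]
If this application is legitimate, and if $\Lambda_0^{1/2}\ge2\|e'\|_\infty$, it yields
\begin{equation}\label{ind}
\begin{gathered}
\Nc(F[U_{q+1}])\le\delta_q^2,\qquad\big|E[U_{q+1}]-E[\bar U]-(e-\delta_q)_+\big|\le\delta_q^2,\\
U_{q+1}=\bar U\quad\text{where }e\le\delta_q/2 .
\end{gathered}
\end{equation}

We check the hypotheses by induction. The bounds on $\|U_q\|$ and $\|h_q\|_{W^{1,\infty}}$ follow from the choice of $K_1$ and $\Lambda_0$. Positivity of $\bar R$ gives $\Nc(F[\bar U])\le\int\tr\bar R$. By compactness, for large $\Lambda_0$ this is at most $h_0$, and $\bar R=0$ where $e\le\delta_0$. Now let $q\ge1$. On the open set $\{e<\delta_{q-1}/2\}$ we have $U_q=\bar U$, $F[U_q]=0$ and $h_q=2(e-\delta_q)_+$. This set contains the complement of $S$. At all other times \eqref{ind} gives
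\[
\tfrac12h_q\ge\tfrac12\delta_{q-1}-\delta_q-\delta_{q-1}^2\ge\delta_{q-1}^2\ge\Nc(F[U_q]).
\]
So the iteration continues. Note also that $h_q\le4\delta_{q-1}$ for $q\ge1$.

By \eqref{s2}, for $q\ge1$ the increments of $\rho_q^a$, $\nabla\rho_q^a$, $\rho_q^a\nabla u_q$ and $\sqrt{\rho_q}\,u_q$ from step $q$ to step $q+1$ are bounded in $C_tL^2_x$ by $3\Lambda_{q-1}^{-1/4}=3\Lambda_{q+1}^{-1/(4K_1^2)}$. They are bounded in $C_tH^1_x$ by $C\Lambda_{q+1}$. By interpolation, all four sequences converge in $C_tH^\beta_x$ provided $4K_1^2\beta<1-\beta$. Furthermore, the $\rho_q$ are uniformly bounded and $\log\rho_q$ converges in $C_tL^1_x$. The limit density $\rho(t)$ is therefore positive almost everywhere, and we may define $u$ and $\nabla u$ by
\[
\sqrt\rho\,u=\lim\sqrt{\rho_q}\,u_q,\qquad\rho^a\nabla u=\lim\rho_q^a\nabla u_q .
\]
All terms in \eqref{NS} converge in the sense of distributions. So do all terms in \eqref{grad} for $s\ge\frac12+a$, because $u\otimes\nabla\rho^s=\frac sa\rho^{s-a-1/2}\sqrt\rho\,u\otimes\nabla\rho^a$. For any smooth $\psi(t,x)$ and small $c>0$, the fields $\pm c\psi(t)$ lie in $\Kc$. Hence $F[U_q]\to0$ in distributions, and $U$ is a weak solution. Properties (2) and (3) follow from \eqref{ind}, and (4) follows from \eqref{s2} for large $\Lambda_0$.

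It remains to prove the last two bounds in (1). Since $\|\log\rho-\log\rho_q\|_1\le2/\Lambda_q$ and $1/\rho_q\le\Lambda_q$, the set $\{1/\rho(t)>3\Lambda_q\}$ has measure at most $2/\Lambda_q$. Therefore
\[
\int\rho(t)^{-\beta}\le(3\Lambda_0)^\beta+2\sum_q(3\Lambda_{q+1})^\beta\Lambda_q^{-1}<\infty,
\]
because $\beta K_1<1$. Next, $H^\beta$ embeds in $L^p$ for some $p>2$. By H\"older's inequality, the function $\rho|u|^{2+\beta'}=|\sqrt\rho\,u|^{2+\beta'}\rho^{-\beta'/2}$ is bounded in $L^1$ for some $\beta'\in(0,\beta)$ depending only on $\beta$. We replace $\beta$ by $\beta'$.

For a family of profiles as in the last assertion, a single $\Lambda_0$ serves for all of them. The assertion then follows from the last sentence of Proposition~\ref{step}, once $\sum_q\Lambda_q^{-1}<\eps_0$.
\end{proof}

\subsection{Anomalous dissipation}
The first consequence is a viscous counterpart of Scheffer's inviscid flow with compact support in time \cite{Sc}.

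\begin{corollary}\label{cor:rest}
For every nonnegative $e\in C_c^1((0,T))$ there is a weak solution of \eqref{NS}, with the regularity stated in Theorem~\ref{main}, which has energy $\frac1{\gamma-1}+e(t)$ and equals $(1,0)$ whenever $e(t)=0$. Also, if $U^1,U^2$ are smooth solutions on $[0,T]$ with positive densities and the same total mass and momentum, then there is a weak solution of this regularity which equals $U^1$ on $[0,T/3]$ and $U^2$ on $[2T/3,T]$.
\end{corollary}

\begin{proof}
For the first claim take $\bar U=(1,0)$ and $\bar R=0$. For the second, let $g(t)$ pass smoothly from $0$ to $1$ within a compact subset of $(T/3,2T/3)$, and define a flow by
\[
\bar\rho=(1-g)\rho^1+g\rho^2,\qquad
\bar\rho\bar u=(1-g)\rho^1u^1+g\rho^2u^2-g'\,\nabla\Delta^{-1}(\rho^2-\rho^1),
\]
where the superscripts are labels. Let $v$ be the solution of $\diverg\D v=-F[\bar U]$ with zero mean. Take $\bar R=\D v+c(t)\I$ with a sufficiently large nonnegative $c\in C_c^\infty((T/3,2T/3))$, and then a sufficiently large $e$ supported in the same interval.
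\end{proof}

These solutions may gain energy. We turn to solutions that satisfy the usual admissibility conditions. If
\begin{equation}\label{BDrel}
\Sb(\nabla u)=2\D u+2(\alpha-1)\diverg u\,\I,\qquad\alpha\ge\tfrac23,
\end{equation}
then smooth solutions also obey the Bresch-Desjardins identity $B'+D_B=0$ (see \cite{BD,BVY}), where
\[
B=E+2\int u\cdot\nabla\rho^\alpha+2\int\frac{|\nabla\rho^\alpha|^2}\rho,\qquad
D_B=2\int\rho^\alpha|\nabla u-\D u|^2+2\int\frac{\nabla\rho^\alpha\cdot\nabla\rho^\gamma}\rho .
\]

\begin{corollary}\label{cor:adm}
Let $a\le\frac16$, let $\bar U$ be a smooth solution of \eqref{NS} on $[0,T]$ with positive density, and let $0<\eps_1<T/3$. Then there are $t_0\in(0,\eps_1)$ and uncountably many weak solutions on $[t_0,T-\eps_1]$, with the regularity stated in Theorem~\ref{main}, such that
\begin{enumerate}
\item they have the same data at $t_0$, and $(\rho^a,\sqrt\rho\,u)(t_0)$ is within $\eps_1$ of $(\bar\rho^a,\sqrt{\bar\rho}\,\bar u)(0)$ in $H^1\times L^2$;
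\item $E$ is continuously differentiable and $E'+D<0$ at every time;
\item if \eqref{BDrel} holds, then $B(t)+\int_{t_0}^tD_B\le B(t_0)$ for every $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $t_1<\eps_1/2$ be small. Choose an uncountable family of uniformly small profiles, as in the last assertion of Theorem~\ref{main}, which coincide on $[0,T/2]$, take distinct values at $2T/3$, and satisfy $e'\le-c<0$ on $[t_1,T-t_1]$. For small $\eps_0$ the corresponding solutions coincide on $[0,T/3]$, and they have distinct energies at $2T/3$.

Since $\rho$ is bounded and $\bar\rho$ is bounded below, we have $|\rho^s-\bar\rho^s|\le C_s|\rho^a-\bar\rho^a|$ for all $s\ge0$. By property (4) of the theorem, it follows that $\rho^s\nabla u$ and $\nabla\rho^s$ differ from their values for $\bar U$ by $O(\eps_0)$ in $L^2$, for each $s\ge a$. In particular
\[
E'+D=e'+O(\eps_0),
\]
which gives (2). Under \eqref{BDrel} we have $\alpha-\frac12\ge a$, so $\int u\cdot\nabla\rho^\alpha=-\int\rho^\alpha\diverg u$ by \eqref{grad}. Thus $B-E$ and $D_B$ also differ from their values for $\bar U$ by $O(\eps_0)$, and
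\[
\mathcal B(t):=B(t)+\int_0^tD_B=B[\bar U](0)+e(t)+O(\eps_0).
\]
Let $t_0$ be a maximum point of the continuous function $\mathcal B$ on $[t_1,2t_1]$, where all the solutions agree. For $t\in[2t_1,T-t_1]$ we have $\mathcal B(t)\le\mathcal B(t_1)-ct_1+O(\eps_0)\le\mathcal B(t_0)$, which gives (3). If \eqref{BDrel} does not hold, take $t_0=t_1$. Finally, (1) follows from property (4) when $t_1$, $e$ and $\eps_0$ are small.
\end{proof}

\begin{remark}
Suppose the density of one of our solutions is bounded below by a positive constant on $J\times\T^3$. Then $u\in C(J;H^1)$, and Lemma~\ref{rigid} applies. So the essential infimum of the density is zero over every time interval on which the energy equality fails, although the vacuum set has measure zero. Lemma~\ref{rigid} also shows that Theorem~\ref{main} is false at the endpoint $a=0$, and in particular for $\alpha=0$.
\end{remark}

\begin{remark}
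The case $\Sb=0$ of the Euler equations is included throughout. The exponent $\beta$ is small and we have not tried to optimize it. We do not claim that our solutions are limits of the approximations used in \cite{VY,LX}, or that they are renormalized in the velocity in the sense of \cite{LV,BVY}. The initial data in Corollary~\ref{cor:adm} are produced by the construction. Whether a solution obeying the energy inequality can branch off from a smooth solution with positive density is not decided here.
\end{remark}

\section{Vibrating rods in an almost empty channel}\label{sec:block}

\subsection{Parameters and notation}
Let $\Lambda$ be as in Proposition~\ref{step}. We use the parameters
\begin{equation}\label{list}
\Lambda^{-1}\gg\eps\gg L\gg\delta\gg n^{-1}\gg\ell\gg\tau\gg r,
\end{equation}
each of which is the $P$-th power of its predecessor, for a large integer $P$. If $x$ is a member of this list, $O_x(y)$ denotes a quantity bounded in modulus by $x^{-C}y$, where $C$ depends only on $\alpha,\gamma,a$, and in particular not on $P$. We write $O_\Lambda$ and $O_n$ when $x=\Lambda^{-1}$ and $x=n^{-1}$. Only derivatives up to a fixed finite order will occur. Constants depending on $\bar U$, $\Sb$, $T$ or on fixed cut-off functions are absorbed by taking $\Lambda$ large.

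A quantity is \emph{negligible} if it is a sum of boundedly many terms $O_x(y^{1/3})$, with $y$ later than $x$ in \eqref{list}. We fix $P=P(\alpha,\gamma,a)$ so large that each of the finitely many negligible expressions below is at most $\Lambda^{-3}$. We use inequalities such as $O_n(r)\le1$, which hold for the same reason, without comment. The letter $\xi$ stands for any quantity of the form
\[
\xi=O_n(\ell)+O_\ell(\tau^{1/2})+O_\tau(r^{1/3}).
\]
Such a quantity is negligible, and keeps its form when multiplied by $O_n(1)$.

Put $d=n^{-9}$, and fix an integer $m\ge2/a$. Then $m\ge4$ and $\alpha\ge4/m$. Fix nonnegative functions $b\in C_c^\infty((-1,1))$ and $\omega\in C_c^\infty(B_1)$, where $B_1\subset\R^2$ is the unit disc, which have integral one and smooth $m$-th roots. Let $b_L=L^{-1}b(\cdot/L)$. Fix an even function $\chi\in C_c^\infty((-\frac34,\frac34))$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. To each $z=(x,k)\in Y$ we attach a segment and a force supported on it:
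\[
\Sigma_z=\{x+sk:|s|\le2L\},\qquad
\langle H_z,\psi\rangle=\int_\R b_L'(s)\,k\cdot\psi(x+sk)\,ds .
\]
Thus $H_z=\diverg(k\otimes k\,\pi_z)$, where $\pi_z$ is the probability measure $b_L(s)\,ds$ on $\Sigma_z$.

\subsection{The building block}
The following lemma produces the force $H_z$ during a short time interval.

\begin{lemma}\label{block}
Let $J=[t_*-\tau,t_*+\tau]$, and let $U=(\rho,u)$ be a smooth solution of the continuity equation on $J\times\T^3$ with $(2\Lambda)^{-1}\le\rho\le2\Lambda$. Assume that $\rho$, $u$, $\partial_tu$ and their spatial derivatives are $O_n(1)$, and that all space-time derivatives of $U$ are $O_\tau(1)$. Let $z\in Y$, $0<h_*\le\Lambda$ and $A(t)=\sqrt{h_*}\,\chi((t-t_*)/\tau)$.

Then there is a smooth solution $U'$ of the continuity equation, with $\rho'>0$ and $\|U'\|=O_r(1)$, such that $U'-U$ is compactly supported in $\{|t-t_*|<\tau,\ \operatorname{dist}(x,\Sigma_z)<d/4\}$ and, uniformly in $t\in J$ and $\psi\in\Kc$,
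\begin{gather}
\int(F[U']-F[U])\cdot\psi=A^2\langle H_z,\psi\rangle+\xi,\label{b1}\\
\|\sqrt{\rho'}\,u'-\sqrt\rho\,u\|_2^2=A^2+\xi,\quad
E[U']-E[U]=\tfrac12A^2+\xi,\quad
\int(\rho'u'-\rho u)=\xi,\label{b2}\\
\dev(U',U)=O_\Lambda(\sqrt L)+\xi .\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: Coordinates moving with the fluid.}
Let $\Phi(t,\cdot)$ be the flow map of $u$ with $\Phi(t_*,\cdot)=\mathrm{id}$. On $J$ we have
\begin{equation}\label{Phi}
\Phi-\mathrm{id}=O_n(\tau),\qquad\partial_t\Phi=O_n(1),\qquad\partial_t^2\Phi=O_n(1),
\end{equation}
and the same bounds hold for spatial derivatives. Given a smooth solution $(\vr,v)$ of $\partial_t\vr+\diverg_y(\vr v)=0$, define
\begin{equation}\label{push}
\rho'\circ\Phi=\frac{\vr}{\det\nabla\Phi},\qquad u'=u+w,\qquad w\circ\Phi=(\nabla\Phi)v .
\end{equation}
Then $U'$ solves the continuity equation, because $\Phi$ maps the trajectories of $v$ to those of $u'$ and pushes $\vr$ forward to $\rho'$. The choice $\vr=\rho_*:=\rho(t_*,\cdot)$, $v=0$ returns $U$. Differentiating twice along trajectories, we find that the inertial terms contribute
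\begin{equation}\label{inertia}
\int\Big[(\vr-\rho_*)\partial_t^2\Phi+2\vr(\nabla\partial_t\Phi)v+\vr\nabla^2\Phi(v,v)+(\nabla\Phi)\,\vr(\partial_tv+v\cdot\nabla v)\Big]\cdot\psi(\Phi)\,dy
\end{equation}
to the left-hand side of \eqref{b1}.

\smallskip
\emph{Step 2: The channel and the rods.}
Use orthonormal coordinates $y=(y_\perp,s)$ centred at the midpoint of $\Sigma=\Sigma_z$, with the $s$-axis along $k$. Let $\Tc$ be the $20r$-neighbourhood of $\Sigma$, so that $|\Tc|\le CLr^2$. Choose a smooth $\theta$ with $0\le\theta\le1$ and $|\nabla^i\theta|\le Cr^{-i}$, which vanishes within distance $10r$ of $\Sigma$ and equals $1$ outside $\Tc$. For $l=-1,0,1$ put $p_l=(5l,0)\in\R^2$ and
\[
R_l(y)=\Lambda^{-2}\,b(s/L)\,\omega(y_\perp/r-p_l).
\]
These are the densities of the three rods. Each has mass $\mu=Lr^2/\Lambda^2$. The gap around them will have density $\kappa=r^{3/a}$, so that
\begin{equation}\label{kappa}
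\kappa^a=r^3,\qquad\kappa\le r^6,\qquad\kappa^\alpha\le r^6 .
\end{equation}
Let $\vartheta$ be a cut-off which equals $1$ within distance $d/10$ of $\Sigma$, is supported within distance $d/5$, and has derivatives $O_n(1)$. With $\Delta^{-1}$ denoting the Newtonian potential in $\R^3$, set
\[
\sigma_0=\theta^m(\rho_*-\kappa)+\kappa+\sum_lR_l,\qquad
V=\vartheta\,\nabla\Delta^{-1}(\sigma_0-\rho_*),\qquad
\sigma=\rho_*+\diverg V .
\]
The function $\sigma_0-\rho_*$ is supported in $\overline\Tc$ and is $O_\Lambda(1)$, and its gradient is $O_\Lambda(1/r)$. Its $L^4$ norm is thus $O_\Lambda(r^{1/2})$, and its $W^{1,3/2}$ norm is $O_\Lambda(r^{1/3})$. The H\"older and Calder\'on-Zygmund inequalities give
\begin{equation}\label{V}
\|V\|_\infty+\|\nabla V\|_2+\|\nabla^2V\|_1=O_n(r^{1/3}).
\end{equation}
The difference $\sigma-\sigma_0=\nabla\vartheta\cdot\nabla\Delta^{-1}(\sigma_0-\rho_*)$ stores the mass removed from the channel. It vanishes within distance $d/10$ of $\Sigma$, and it is $O_n(r^2)$ together with its derivatives.

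Next choose cut-offs $\zeta_l$ with $|\nabla^i\zeta_l|\le Cr^{-i}$, equal to $1$ on $\{|y_\perp-rp_l|\le\frac32r,\ |s|\le\frac32L\}$ and supported in $\{|y_\perp-rp_l|<2r,\ |s|<2L\}$. The fields
\[
Z_l=\curl\big(\tfrac12\zeta_l\,k\times y\big)
\]
are divergence-free, have disjoint supports in $\{\theta=0\}$, satisfy $|\nabla^iZ_l|\le Cr^{-i}$, and equal $k$ on the first of these two cylinders. The displacements of the rods are
\[
X_l(t)=\ell A(t)\cos\Big(\lambda t+\frac{2\pi l}3\Big),\qquad\text{where }\ \mu\ell^2\lambda^2=\frac23 .
\]
We have $|X_l|=O_\Lambda(\ell)\le L/4$ and $\dot X_l=O_L(1/r)$. Moreover,
\begin{equation}\label{X}
\begin{gathered}
\sum_lX_l=0,\qquad\sum_lX_l^2=\tfrac32\ell^2A^2,\\
\mu\ddot X_l=-\tfrac23\ell^{-2}X_l+O_\tau(r),\qquad\sum_l\mu\dot X_l^2=A^2+O_\tau(r).
\end{gathered}
\end{equation}
Finally, let $g(t)\in[0,1]$ be a smooth cut-off at scale $\tau$, with $g=0$ for $|t-t_*|\le\frac45\tau$ and $g=1$ for $|t-t_*|\ge\frac9{10}\tau$. Define
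\begin{align*}
\vr&=g^m\rho_*+(1-g^m)\sigma+\sum_l\big(R_l(y-X_lk)-R_l(y)\big),\\
v&=\frac{(g^m)'\,V}{\vr}+\sum_l\dot X_lZ_l .
\end{align*}
There are two regimes. For $|t-t_*|\ge\frac34\tau$ all $X_l$ vanish, and the channel opens or closes. Then $\partial_t\vr=-(g^m)'\diverg V=-\diverg(\vr v)$. For $|t-t_*|\le\frac45\tau$ we have $g=0$, and the rods vibrate. Then $\vr=\kappa+R_l(y-X_lk)$ on the support of $Z_l$, and $Z_l=k$ near the support of the shifted rod, so the continuity equation holds again. We define $U'$ by \eqref{push}. Since $\vr\ge\kappa$, we have $\|U'\|=O_r(1)$. The statement on the support follows from \eqref{Phi}.

\smallskip
\emph{Step 3: The density.}
Outside $\Tc$ we have $\vr-\rho_*=O_n(r^2)$, together with its spatial derivatives. Inside $\Tc$,
\[
\vr=g^m\rho_*+(1-g^m)\Big(\theta^m(\rho_*-\kappa)+\kappa+\sum_lR_l(y-X_lk)\Big)\in[\kappa,\rho_*],
\]
where the upper bound uses $\kappa+C\Lambda^{-2}\le(2\Lambda)^{-1}$. This is a sum of $m$-th powers of nonnegative functions whose spatial derivatives of order $i=0,1,2$ are $O_\Lambda(r^{-i})$. Therefore
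\begin{equation}\label{root}
|\nabla^i\vr|\le O_\Lambda(r^{-i})\,\vr^{1-i/m}\qquad\text{in }\Tc,\quad i=1,2 .
\end{equation}
By \eqref{Phi}, the same estimate holds for $\rho'$ in $\Phi(t,\Tc)$. In particular, the gradients of $(\rho')^a$, $(\rho')^\alpha$ and $(\rho')^\gamma$ are $O_\Lambda(1/r)$ there. Since $|\Tc|\le CLr^2$, we conclude that
\begin{equation}\label{dens}
\begin{gathered}
\|(\rho')^a-\rho^a\|_{H^1}=O_\Lambda(\sqrt L)+\xi,\qquad
\|\log\rho'-\log\rho\|_1+\|(\rho'-\rho)_+\|_\infty=\xi,\\
\|(\rho')^c-\rho^c\|_2=\xi\qquad\text{for }c\in\{a,\tfrac12,1,\gamma\},
\end{gathered}
\end{equation}
and that the forces $\nabla((\rho')^\gamma-\rho^\gamma)$ and $\diverg\big(((\rho')^\alpha-\rho^\alpha)\Sb(\nabla u)\big)$ are $O_n(r)$ in $L^1$. To finish the proof it suffices to show that \eqref{inertia} equals $A^2\langle H_z,\psi\rangle+\xi$ and that
\begin{equation}\label{w}
\begin{gathered}
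\|(\rho')^a\nabla w\|_2=\xi,\qquad\big\|\diverg\big((\rho')^\alpha\Sb(\nabla w)\big)\big\|_1=\xi,\\
\|\sqrt{\rho'}\,w\|_2^2=A^2+\xi,\qquad\|\sqrt{\rho'}\,w\|_1=\xi .
\end{gathered}
\end{equation}
Indeed, \eqref{b1} and \eqref{b3} then follow at once. So does \eqref{b2}, because the last bound in \eqref{w} controls the cross terms. The first term in \eqref{inertia} is always $O_n(r^2)$.

\smallskip
\emph{Step 4: Opening and closing.}
Here $A=0$. Since $\vr\ge g^m\rho_*$, we have $|(g^m)'|\le O_\tau(1)\,\vr^{1-1/m}$. Put $\Gamma=1+r^{-1}\mathbf 1_\Tc$, so that $\|\Gamma\|_2\le C$. By \eqref{root},
\[
\vr^{(i+1)/m}|\nabla^iv|\le O_\tau(1)\sum_{j=0}^i\Gamma^{i-j}|\nabla^jV|,\qquad i=0,1,2 .
\]
Together with \eqref{V}, this gives
\begin{equation}\label{open}
\|\vr^{1/m}v\|_\infty+\|\vr^{2/m}\nabla v\|_2+\|\vr^{3/m}\nabla^2v\|_1=O_\tau(r^{1/3}).
\end{equation}
The same bound holds for $(\rho',w)$. We also have
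\[
\big|\diverg\big((\rho')^\alpha\Sb(\nabla w)\big)\big|\le O_n(1)\Big((\Gamma\circ\Phi^{-1})\,(\rho')^{\alpha-1/m}|\nabla w|+(\rho')^\alpha|\nabla^2w|\Big).
\]
As $a\ge2/m$ and $\alpha\ge3/m$, all of \eqref{w} follows. Finally,
\[
\vr(\partial_tv+v\cdot\nabla v)=(g^m)''V+(g^m)'\diverg(v\otimes V).
\]
By \eqref{V} and \eqref{open}, the bracket in \eqref{inertia} is therefore $O_\tau(r^{1/3})$ in $L^1$.

\smallskip
\emph{Step 5: Vibration.}
Now $v=\sum_l\dot X_lZ_l$ is supported in $\Tc$. At points of its support outside the shifted rods we have $\vr=\kappa$, $\nabla\vr=0$, $\nabla^iv=O_L(r^{-1-i})$ and $\partial_tv=O_\tau(r^{-2})$. By \eqref{kappa}, these points contribute $O_\tau(r)$ to \eqref{inertia} and to each quantity in \eqref{w}.

On the $l$-th rod we have $v=\dot X_lk$, and hence $w=\dot X_l\,(\partial_s\Phi)\circ\Phi^{-1}$. By \eqref{Phi},
\[
w=\dot X_l\big(k+O_n(\tau)\big),\qquad|\nabla w|+|\nabla^2w|=O_n(\tau/r).
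\]
The rods have volume at most $Cr^2$, and $\nabla(\rho')^\alpha=O_\Lambda(1/r)$ on them. Their contribution to the first two quantities in \eqref{w} is thus $O_n(\tau)$. Their contribution to the third is $A^2+\xi$, by \eqref{X}, and to the fourth it is $O_n(r)$. This proves \eqref{w}.

In \eqref{inertia}, the rods contribute $O_n(r)$ to the second term and $O_n(\tau)$ to the third. Their contribution to the last term is
\[
\sum_l\mu\ddot X_l\int_{\R^2}\omega(y'-p_l)\int_\R b_L(s-X_l)\,\big(\partial_s\Phi\cdot\psi(\Phi)\big)(t,ry',s)\,ds\,dy' .
\]
Here $\mu\ddot X_l=O_\ell(1)$ and $\partial_s\Phi=k+O_n(\tau)$, and the curve $s\mapsto\Phi(t,ry',s)$ stays within $O_n(\tau)$ of $s\mapsto sk$. By Lemma~\ref{line} and \eqref{X}, the expression equals
\[
-\frac2{3\ell^2}\int_\R\sum_lX_l\,b_L(s-X_l)\;k\cdot\psi(sk)\,ds+\xi .
\]
Taylor's formula and the first line of \eqref{X} give
\[
\sum_lX_l\,b_L(s-X_l)=-\tfrac32\ell^2A^2b_L'(s)+O_L(\ell^3).
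\]
So \eqref{inertia} equals $A^2\langle H_z,\psi\rangle+\xi$, as required.
\end{proof}

\section{Proof of the iterative step}\label{sec:step}

We keep the notation of Section~\ref{sec:block}. Let $G_z=(H_z)^\delta$ be the mollified line force. It has zero mean, and its derivatives are $O_\delta(1)$. The map $z\mapsto G_z\in C(\T^3)$ is Lipschitz with constant $O_\delta(1)$. Since $G_z$ is an average of translates of $H_z$ by at most $\delta$, Lemma~\ref{line} gives
\begin{equation}\label{GH}
\langle H_z-G_z,\psi\rangle=O_L(\sqrt\delta)\qquad\text{for all }\psi\in\Kc .
\end{equation}

We fix, independently of $U$ and $h$, two disjoint finite sets $Y_0,Y_1\subset Y$ with the following properties. Each is $C/n$-dense in $Y$ and has at most $Cn^5$ elements, and the segments $\Sigma_z$, $z\in Y_0\cup Y_1$, are at distance at least $d=n^{-9}$ from one another. To construct them, start from two copies of a $1/n$-net and move the base points $x$, one at a time, by at most $1/n$. The positions for which a segment comes within $d$ of a given earlier one form a set of measure at most $Cd$. Since $Cn^5d\ll n^{-3}$, an admissible position is always available.

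\begin{proof}[Proof of Proposition~\ref{step}]
Write $F=F[U]$. Then $\|F\|_{C^1_{t,x}}=O_\Lambda(1)$, and $F(t)=0$ whenever $h(t)=0$, by Lemma~\ref{dual}. We extend $F$ and $h$ by zero to all times.

\smallskip
\emph{Step 1: Mollification.}
Mollifying in space and time, define a flow $U_1$ by
\[
(\rho_1,\rho_1u_1)=(\bar\rho,\bar\rho\bar u)+(\rho-\bar\rho,\ \rho u-\bar\rho\bar u)^\eps .
\]
Its derivatives are $O_\eps(1)$, and $U_1-U=O_\Lambda(\eps)$ in $C^2_{t,x}$. In particular $F[U_1]-F=O_\Lambda(\eps)$ uniformly.

\smallskip
\emph{Step 2: Choice of the channels.}
Put $M=2n^6+1$ and $\chi_j(t)=\chi(t/\tau-j)$. We divide $\mathbb Z$ into the cycles $C_i=\{j:|j-iM|\le n^6\}$, and set $s_i=iM\tau$ and $h_i=h(s_i)$. We claim that there are points $z_j\in Y_{j\bmod2}$, $j\in\mathbb Z$, such that $z_{iM+l}=z_{iM-l}$ for $|l|\le n^6$ and
\begin{equation}\label{avg}
\|F(s_i)+h_i\bar G_i\|_\infty\ \text{ is negligible},\qquad\text{where }\ \bar G_i=\frac1M\sum_{j\in C_i}G_{z_j}.
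\end{equation}
If $h_i=0$, any symmetric choice will do. Otherwise let $\nu$ be the measure of mass $h_i$ that Lemma~\ref{dual} associates with $F(s_i)$, and let $\nu^\eps$ be its mollification in $x$. Then, with $z=(x,k)$,
\begin{align*}
F(s_i)^\eps&=-\int_Y\diverg\big(k\otimes k\,\eta^\eps(\cdot-x)\big)\,d\nu(z),\\
\int_YG_z\,d\nu^\eps(z)&=\int_Y\diverg\big(k\otimes k\,\eta^\eps*\pi_z^\delta\big)\,d\nu(z).
\end{align*}
Since $\pi_z^\delta$ is a probability measure supported within $2L$ of $x$, we obtain
\[
F(s_i)+\int_YG_z\,d\nu^\eps(z)=O_\Lambda(\eps)+O_\eps(L)
\]
uniformly. Move the probability measure $\nu^\eps/h_i$ to the nearest points of $Y_0$, and round the weights to multiples of $n^{-6}$ with sum one. This gives points $\hat z_1,\dots,\hat z_{n^6}$, possibly repeated, with
\[
\frac{h_i}{n^6}\sum_lG_{\hat z_l}=\int_YG_z\,d\nu^\eps(z)+O_\delta(1/n).
\]
Put $\hat z_0=\hat z_1$. For $0\le l\le n^6$, the indices $iM\pm l$ have the same parity. Let $z_{iM+l}=z_{iM-l}$ be a point nearest to $\hat z_l$ in the net of that parity. The additional error is again $O_\delta(1/n)$, which proves \eqref{avg}. We make all these choices by a fixed rule that depends only on $i$, $F(s_i)$ and $h_i$.

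\smallskip
\emph{Step 3: Averaging by inertia.}
For $j\in C_i$ put $A_j=\sqrt{h_i}\,\chi_j$, so that
\begin{equation}\label{sumA}
\sum_jA_j^2=h+O_n(\tau).
\end{equation}
Define
\[
\Xi_i(t)=\sum_{j\in C_i}A_j(t)^2(\bar G_i-G_{z_j}),\qquad
Q_i(t)=\int_{-\infty}^t(t-t')\,\Xi_i(t')\,dt',\qquad Q=\sum_iQ_i .
\]
The function $\Xi_i$ has zero integral in time, because all the $\chi_j^2$ have the same integral. It is even about $s_i$, so its first moment vanishes too. Consequently $Q_i$ is supported in $|t-s_i|\le M\tau$. It follows that $Q$ and $\partial_tQ$ are $O_n(\tau)$ and that $\partial_t^2Q=\sum_i\Xi_i$ is $O_n(1)$, together with their spatial derivatives. Since $Q$ has zero spatial mean,
\[
\rho_2=\rho_1-\diverg Q,\qquad\rho_2u_2=\rho_1u_1+\partial_tQ
\]
defines a flow $U_2$. It satisfies the hypotheses of Lemma~\ref{block} on every interval $[j\tau-\tau,j\tau+\tau]\subset[0,T]$. Also, $U_2-U_1=O_n(\tau)$ in $C^0_tC^2_x$, and hence
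\[
F[U_2]=F[U_1]+\sum_i\Xi_i+O_n(\tau).
\]
On the support of $\chi_j$ with $j\in C_i$ we have $F(t)=F(s_i)+O_n(\tau)$. Using \eqref{avg} and $\sum_j\chi_j^2=1$, we conclude that
\begin{equation}\label{F2}
\Big\|F[U_2]+\sum_jA_j^2G_{z_j}\Big\|_\infty\ \text{ is negligible.}
\end{equation}

\smallskip
\emph{Step 4: Inserting the rods.}
For each $j\in C_i$ with $h_i>0$, apply Lemma~\ref{block} to $U_2$ with $t_*=j\tau$, $z=z_j$ and $h_*=h_i$. At any time at most two of these modifications are present, and their indices are consecutive. The corresponding segments come from different nets, so the modifications have disjoint supports. We perform all of them and call the result $U_3$. Their effects add up. By \eqref{b1},
\begin{equation}\label{F3}
\int(F[U_3]-F[U_2])\cdot\psi=\sum_jA_j^2\langle H_{z_j},\psi\rangle+\xi\qquad\text{for all }\psi\in\Kc .
\end{equation}
Together with \eqref{GH} and \eqref{F2}, this shows that $\Nc(F[U_3])$ is negligible. By \eqref{b2}, \eqref{b3} and \eqref{sumA}, so are
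\[
E[U_3]-E[U_2]-\tfrac12h,\qquad\|\sqrt{\rho_3}\,u_3-\sqrt{\rho_2}\,u_2\|_2^2-h,\qquad\dev(U_3,U_2).
\]

\smallskip
\emph{Step 5: Restoring the total momentum.}
Let $c(t)=\int(\rho_3u_3-\rho_2u_2)$. By \eqref{b2}, $c=\xi$. Constant unit vectors belong to $\Kc$ and are annihilated by $H_z$, so \eqref{F3} gives $\dot c=\xi$ as well. For $z=(x_z,k_z)\in Y_0\cup Y_1$ let $\vartheta_z$ be a cut-off which equals $1$ within distance $d/4$ of $\Sigma_z$, is supported within distance $d/3$, and has derivatives $O_n(1)$. The field
\[
W(t,x)=c(t)-\sum_{z\in Y_0\cup Y_1}\curl\Big(\tfrac12\vartheta_z(x)\,c(t)\times(x-x_z)\Big)
\]
is divergence-free, has mean $c(t)$, and vanishes within distance $d/4$ of every segment. Thus
\[
\rho'=\rho_3,\qquad\rho'u'=\rho_3u_3-W
\]
defines a flow $U'$. We have $W=\xi$ in $C^0_tC^2_x$ and $\partial_tW=\xi$, and $U_3=U_2$ near the support of $W$. Passing from $U_3$ to $U'$ therefore changes the residual force and all the other quantities under consideration by $\xi$.

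Collecting the estimates of the five steps, we obtain \eqref{s1} and \eqref{s2}. Moreover $\|U'\|=O_r(1)$, which is at most $\Lambda^K$ for some $K=K(\alpha,\gamma,a)$, by \eqref{list}. Finally, the construction alters $U$ only at times within $\eps+2M\tau<1/\Lambda$ of $S$, and $U'(t)$ depends only on the values of $(U,h)$ within that distance of $t$.
\end{proof}

\end{document}
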